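\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\mathrm{e}}

\title{Maximal Guesswork Leakage for Arbitrary Sources via Shattering and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Maximal guesswork leakage} is the logarithm of the largest factor by which an observation $Y$ can reduce the expected number of guesses needed to find a randomized function of a secret $X$. Kurri, Managoli, and Prabhakaran introduced this measure, evaluated it for the binary erasure source, and left the general case open. We determine it for every source, including sources on standard Borel alphabets, and for every positive moment of the number of guesses. For the first moment, it equals $-\log\inf_{Q\ll P_X}\E[1-\TV(P_{Y|X=X_1},P_{Y|X=X_2})]$, where $X_1$ and $X_2$ are independent with law $Q$. The proof combines the shattering construction from the theory of maximal $g$-leakage with a converse, which bounds every randomized function by a mixture of shatterings. For an arbitrary positive non-decreasing cost of guessing, we obtain the leakage under the worst prior and decide exactly when it equals maximal cost leakage. For the logarithmic cost, we show that the largest additive saving is the functional information known from channel simulation. Finally, we prove that an $\varepsilon$-locally differentially private mechanism reduces guesswork by a factor of at most $(1+\e^{\varepsilon/2})/2$, and that this factor is the best possible.
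\end{abstract}

\section{Introduction}
How much faster can a brute-force search succeed once the attacker has seen some side information? Suppose that $X$ is sensitive and that $Y$ is the output of a side channel or a privacy mechanism. The attacker tests candidates for a password or key $U$ that depends on $X$, and stops at the correct one. The natural measure of the effort is the \emph{guesswork}, the least expected number of tests~\cite{Massey,Arikan}. The designer of the channel rarely knows which $U$ will be attacked, and so needs a guarantee that covers all of them.

Guarantees of this kind are well understood when the number of attempts is fixed. \emph{Maximal leakage}~\cite{IWK} bounds the multiplicative increase in the probability of a correct guess over all $U$ for which $U-X-Y$ is a Markov chain. Maximal $\alpha$-leakage~\cite{Liao} and maximal $g$-leakage~\cite{KSK} apply a gain function to that probability. Kurri, Sankar, and Kosut~\cite{KSK} evaluate such measures for whole classes of gain functions at once. Their main device is \emph{shattering}, which splits each input letter into many equally likely labels, so that only the limiting behavior of the gain function matters.

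For the attacker who continues until success, Kurri, Managoli, and Prabhakaran~\cite{KMP} defined \emph{maximal guesswork leakage}. They evaluated its pointwise and memoryless variants in general. The measure itself they evaluated only for the binary erasure source, and they left arbitrary sources as an open problem. The difficulty is that the alphabet of $U$ is unbounded, and each observation $y$ induces its own ordering of that alphabet.

We solve this problem. Shattering, with one spare symbol that absorbs unwanted probability, lets the attacker imitate any input distribution. We then prove that nothing does better: every $U$ is at least as hard to guess from $Y$ as a mixture of shatterings with the same blind guessing cost. Together, these facts reduce the supremum over $U$ to a convex program over input distributions.

\subsection{Related Work}
The closest work is~\cite{KMP}. Besides the erasure source, it gives a general upper bound in terms of the maximal cost leakage of~\cite{IWK}, and shows that this bound can be loose. To our knowledge, the value has remained unknown even for the binary symmetric source. Guessing $X$ itself is studied in~\cite{Arikan,Osia,WS}. Worst-case priors for other adversaries are studied in~\cite{Alvim,Bayes}. In particular, \cite{Bayes} expresses the worst-case ratio of one-try error probabilities through the largest total variation distance between two rows of the channel.

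Shattering is due to Issa, Wagner, and Kamath~\cite{IWK}, and is used in~\cite{Liao,KSK,KMP}. Our constructions adapt those in~\cite[Theorems~1 and~6]{KSK}. The latter shatters all letters but one.

Our formulas involve the probabilities of level sets of the likelihood. These occur in a lower bound of Li and El Gamal~\cite{LiEG}, and as width functions in channel simulation~\cite{Goc}. They define the functional information of~\cite{Hill,Flamich}, which determines the entropy cost of exact channel simulation to within one nat; see also~\cite{Li26}. A R\'enyi version for exponential coding costs appears in~\cite{Flamich}. Writing a distribution as a mixture of nested uniform distributions is classical, and underlies the discrete layered entropy of~\cite{Li25}. Finally, the quadratic program that we obtain for the first moment is an instance of the maximum diversity problem of Leinster and Meckes~\cite{LM}.

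\subsection{Main Contributions}
\begin{itemize}
\item We determine maximal guesswork leakage for every finite source and every moment $\rho>0$ (Theorem~\ref{thm:main}). For $\rho=1$, which is the problem of~\cite{KMP}, the answer depends only on the total variation distances between rows of the channel (Corollary~\ref{cor:tv}). We extend the result to standard Borel alphabets, with no absolute continuity assumption (Theorem~\ref{thm:general}).
\item For every positive non-decreasing cost function, we determine the leakage under the worst prior (Theorem~\ref{thm:cost}). The upper bound of~\cite{KMP} is attained either by all finite sources or only by independent pairs, according to a doubling condition on the cost (Theorem~\ref{thm:dichotomy}).
\item We give functional information an exact operational meaning, as the largest decrease in the expected logarithm of the number of guesses (Theorem~\ref{thm:log}).
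\item We find the largest leakage that $\varepsilon$-local differential privacy permits, for every moment. For the first moment under $(\varepsilon,\delta)$-local differential privacy, we find it to within $\log2$ (Theorem~\ref{thm:ldp}).
\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} treats moments of the number of guesses, Section~\ref{sec:cost} treats other costs, and Section~\ref{sec:ldp} treats local differential privacy. Proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}
\emph{Notation.} Logarithms are natural and $0\log0=0$. The alphabets $\cX$ and $\cY$ are finite except in Section~\ref{sec:general}. The alphabet of $U$ is always finite, but its size is unrestricted. We write $W=P_{Y|X}$ and $W_x=W(\cdot|x)$. For finite alphabets, $Q\ll P_X$ means that $Q$ is a probability distribution on $\supp(X)$. The total variation distance $\TV$ takes values in $[0,1]$.

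\begin{definition}[Minimal expected cost]
A cost function is a non-decreasing map $h:\{1,2,\dots\}\to[0,\infty)$. Its partial sums are $C_h(n)=\sum_{i=1}^nh(i)$, with $C_h(0)=0$. A guessing function for $U$ is a bijection $G:\mathcal{U}\to\{1,\dots,|\mathcal{U}|\}$. The minimal expected costs without and with $Y$ are
\begin{equation}
\Gamma_h(U)=\min_G\E[h(G(U))],\qquad
\Gamma_h(U|Y)=\inf_{\{G_y\}}\E[h(G_Y(U))],
\end{equation}
where $\{G_y\}$ ranges over families of guessing functions, measurable in $y$.
\end{definition}

\begin{definition}[Maximal $h$-guesswork leakage]\label{def:leak}
For a cost function with $h(1)>0$, let
\begin{equation}
\cL_h(X\to Y)=\sup_{U:U-X-Y}\log\frac{\Gamma_h(U)}{\Gamma_h(U|Y)}.
\end{equation}
We write $\cL_\rho$ when $h(n)=n^\rho$, $\rho>0$. Then $\cL_1$ is the maximal guesswork leakage of~\cite{KMP}.
\end{definition}

For comparison, maximal leakage is $\cL^{\max}(X\to Y)=\log\sum_y\max_{x\in\supp(X)}W(y|x)$~\cite{IWK}. The general bound in~\cite[Remark~2]{KMP} is
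\begin{equation}\label{eq:old}
\cL_1(X\to Y)\le-\log d,\qquad d:=\sum_y\min_{x\in\supp(X)}W(y|x).
\end{equation}
Its right side is maximal cost leakage. This is infinite whenever each output rules out some input.

\begin{definition}[Level sets and overlaps]
For $y\in\cY$ and $t\ge0$, let $A_{y,t}=\{x:W(y|x)>t\}$. For a distribution $Q$ on $\cX$ and $\rho>0$, let
\begin{equation}\label{eq:J}
J_\rho(Q)=\sum_y\int_0^\infty Q(A_{y,t})^{1+\rho}\,dt.
\end{equation}
The overlap of two inputs is $Z(x,x')=1-\TV(W_x,W_{x'})=\sum_y\min\{W(y|x),W(y|x')\}$.
\end{definition}

The integral in \eqref{eq:J} is a finite sum, because $A_{y,t}$ changes only at the values $W(y|x)$. The function $J_\rho$ is convex in $Q$. Also, $\sum_y\int_0^\infty Q(A_{y,t})\,dt=1$ for every $Q$.

\section{Maximal Guesswork Leakage for Arbitrary Sources}\label{sec:main}
We say that a cost function $h$ has \emph{order} $\rho>0$ if $h(n)/n^\rho$ is non-increasing and has a positive limit. Examples are $n^\rho$ and all polynomials of degree $\rho$ with non-negative coefficients.

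\subsection{Finite Alphabets}
\begin{theorem}[Leakage for guessing moments]\label{thm:main}
Let $P_{XY}$ be any distribution on a finite alphabet, and let $h$ have order $\rho>0$. Then
\begin{equation}\label{eq:main}
\cL_h(X\to Y)=\cL_\rho(X\to Y)=-\log\min_{Q\ll P_X}J_\rho(Q).
\end{equation}
\end{theorem}

\begin{remark}
The leakage thus depends on $P_X$ only through its support, and on $h$ only through its order. The functions $U$ that approach the supremum have a simple form. With some fixed probability, $U$ is a spare symbol, which the attacker tries first. Otherwise $X$ has the optimal conditional law $Q$, and $U$ is uniform on a large block of labels that belongs to $X$. The spare symbol costs one guess, so the blocks dominate the expected cost.
\end{remark}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}, and its three corollaries in Appendix~\ref{app:cor}. The first corollary answers the question of~\cite{KMP}.

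\begin{corollary}[Maximal guesswork leakage]\label{cor:tv}
For every finite source,
\begin{equation}\label{eq:tv}
\cL_1(X\to Y)=-\log\min_{Q\ll P_X}\sum_{x,x'}Q(x)Q(x')\bigl(1-\TV(W_x,W_{x'})\bigr).
\end{equation}
The matrix $Z$ is positive semidefinite, so this is a convex quadratic program. If $w:\supp(X)\to[0,\infty)$ satisfies $\sum_{x'}Z(x,x')w(x')=1$ for all $x\in\supp(X)$, then $\cL_1(X\to Y)=\log\sum_xw(x)$.
\end{corollary}

In the terminology of~\cite{LM}, $\e^{\cL_1}$ is the maximum diversity of the similarity matrix $Z$.

\begin{corollary}[Binary inputs or outputs]\label{cor:binary}
Let $\eta=\max_{x,x'\in\supp(X)}\TV(W_x,W_{x'})$. If $|\supp(X)|=2$ or $|\cY|=2$, then
\begin{equation}
\cL_\rho(X\to Y)=-\log\bigl(1-(1-2^{-\rho})\eta\bigr).
\end{equation}
\end{corollary}

For erasure probability $p$ we have $\eta=1-p$, and we recover the value $\cL_1=\log\frac{2}{1+p}$ of~\cite[Theorem~3]{KMP}. For a binary symmetric channel with crossover probability $p\le\frac12$, we obtain $\cL_1=\log\frac2{1+2p}$.

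\begin{example}[Additive noise]\label{ex:add}
Let $X$ have full support on an abelian group of order $k$. Let $Y=X+V$, where $V$ is independent of $X$ and has probabilities $\pi_1\ge\dots\ge\pi_k$. Since $J_\rho$ is convex and invariant under translations of $Q$, the uniform distribution minimizes it. With $\pi_{k+1}=0$, the minimum is $k\sum_j(\pi_j-\pi_{j+1})(j/k)^{1+\rho}$. Summation by parts gives
\begin{equation}
\cL_\rho(X\to Y)=\log\frac{k^\rho}{\sum_{j=1}^k\pi_j\bigl(j^{1+\rho}-(j-1)^{1+\rho}\bigr)}.
\end{equation}
Thus $\cL_1=\log\frac{k}{2\gamma-1}$, where $\gamma=\sum_jj\pi_j$ is the guesswork of the noise. Two uses of a binary symmetric channel with $0<p<\frac12$ give $\log\frac4{1+6p}<2\log\frac2{1+2p}$. Unlike maximal leakage, $\cL_1$ is therefore not additive over independent pairs.
\end{example}

\begin{corollary}[Comparison and composition]\label{cor:prop}
Let $\rho>0$, and let $E_0(\rho,Q)=-\log\sum_y\bigl(\sum_xQ(x)W(y|x)^{\frac1{1+\rho}}\bigr)^{1+\rho}$ be Gallager's function. Then
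\begin{equation}\label{eq:sandwich}
\max_{Q\ll P_X}E_0(\rho,Q)\le\cL_\rho(X\to Y)\le\rho\,\cL^{\max}(X\to Y).
\end{equation}
Next, let $P_{Y_1Y_2|X}(y_1,y_2|x)=W_1(y_1|x)W_2(y_2|x,y_1)$, and suppose that the channel $W_2(\cdot|\cdot,y_1)$ has $\cL_\rho\le\ell$ under the prior $P_X$ for every $y_1$. Then
\begin{equation}
\cL_\rho(X\to(Y_1,Y_2))\le\cL_\rho(X\to Y_1)+\ell.
\end{equation}
\end{corollary}

The left side of \eqref{eq:sandwich} is $\rho$ times the Arimoto capacity of order $\frac1{1+\rho}$, which is the leakage to a memoryless guesser found in~\cite{KMP}. It is strictly smaller than $\cL_\rho$ for $\rho=1$ and a binary symmetric channel with $0<p<\frac12$. The upper bound shows that a guarantee on maximal leakage also protects against brute-force search.

\subsection{General Alphabets}\label{sec:general}
Let $\cX$ and $\cY$ be standard Borel spaces. Let $f$ be the density of the absolutely continuous part of $P_{XY}$ with respect to $P_X\times P_Y$. For $Q\ll P_X$, define
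\begin{equation}\label{eq:Jgen}
J_\rho(Q)=\int\!\!\int_0^\infty Q(\{x:f(x,y)>t\})^{1+\rho}\,dt\,P_Y(dy).
\end{equation}
For finite alphabets, rescaling $t$ by $P_Y(y)$ shows that this agrees with \eqref{eq:J}.

\begin{theorem}[Leakage on standard Borel alphabets]\label{thm:general}
For every $P_{XY}$ and every $h$ of order $\rho>0$,
\begin{equation}\label{eq:general}
\cL_h(X\to Y)=-\log\inf_{Q\ll P_X}J_\rho(Q),
\end{equation}
with $-\log0=\infty$. Moreover, $J_1(Q)=\iint(1-\TV(W_x,W_{x'}))\,Q(dx)Q(dx')$.
\end{theorem}

Appendix~\ref{app:general} contains the proof.

\begin{example}[Laplace mechanism]
Let the support of $X$ be the interval $[0,\Delta]$, and let $Y$ be $X$ plus independent Laplace noise of scale $\Delta/\varepsilon$. Then $Z(x,x')=\e^{-\kappa|x-x'|}$ with $\kappa=\varepsilon/(2\Delta)$. Let $w$ have mass $\frac12$ at each endpoint and density $\kappa/2$ in between; this is the weight measure of an interval~\cite{Willerton}. Direct integration gives $\int Z(x,x')w(dx')=1$ on $[0,\Delta]$, and $w$ has total mass $1+\varepsilon/4$. As in the proof of Corollary~\ref{cor:tv}, the normalized $w$ minimizes $\iint Z\,dQ\,dQ$ among all distributions on $[0,\Delta]$. It is a weak limit of distributions $Q\ll P_X$, and $Z$ is continuous. Hence $\cL_1(X\to Y)=\log(1+\varepsilon/4)$.
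\end{example}

\section{Evaluating Guesses via Arbitrary Cost Functions}\label{sec:cost}
We return to finite alphabets and drop the growth condition on $h$. For $m:\cX\to\{0,1,2,\dots\}$, write $m(A)=\sum_{x\in A}m(x)$ and $|m|=m(\cX)$. The results of this section are proved in Appendix~\ref{app:cost}.

\begin{theorem}[Leakage under the worst prior]\label{thm:cost}
For every channel $W$ and every cost function with $h(1)>0$,
\begin{equation}\label{eq:cost}
\sup_{P_X}\cL_h(X\to Y)=-\log\inf_{m:|m|\ge1}\frac{\sum_y\int_0^\infty C_h(m(A_{y,t}))\,dt}{C_h(|m|)}.
\end{equation}
\end{theorem}

For the pointwise leakage, the bound given by maximal cost leakage is tight for every unbounded cost function~\cite[Theorem~2]{KMP}. For the leakage of Definition~\ref{def:leak}, the dividing line lies elsewhere.

\begin{theorem}[Tightness of the maximal cost leakage bound]\label{thm:dichotomy}
Let $h(1)>0$ and $D=\sup_nh(2n)/h(n)$. For a finite source, let $k=|\supp(X)|$, and let $d$ be as in \eqref{eq:old}.
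\begin{itemize}
\item If $D=\infty$, then $\cL_h(X\to Y)=-\log d$.
\item If $D<\infty$, then $\cL_h(X\to Y)\le-\log\bigl(d+(1-d)(2D)^{-\lceil\log_2k\rceil}\bigr)$. In particular, $\cL_h(X\to Y)<-\log d$ unless $X$ and $Y$ are independent.
\end{itemize}
\end{theorem}

The first case includes the exponential costs $h(n)=a^n$, $a>1$. At the other end of the scale is $h(n)=\log n$, for which it is natural to compare costs additively.

\begin{theorem}[Logarithmic cost and functional information]\label{thm:log}
For every finite source,
\begin{equation}\label{eq:log}
\sup_{U:U-X-Y}\bigl(\Gamma_{\log}(U)-\Gamma_{\log}(U|Y)\bigr)
=-\sum_y\int_0^\infty P_X(A_{y,t})\log P_X(A_{y,t})\,dt.
\end{equation}
\end{theorem}

\begin{remark}
The right side of \eqref{eq:log} is the functional information $I_F(X\to Y)$ of~\cite{Hill,Flamich}. Their coding theorem characterizes it up to an additive constant, whereas \eqref{eq:log} is an identity. Replacing $\Gamma_{\log}$ by Shannon entropy on the left would give $I(X;Y)$, by data processing.
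\end{remark}

\section{Applications to Local Differential Privacy}\label{sec:ldp}
A channel is $(\varepsilon,\delta)$-locally differentially private (LDP) if $W_x(E)\le\e^\varepsilon W_{x'}(E)+\delta$ for all $x,x'$ and all $E\subseteq\cY$. The case $\delta=0$ is called $\varepsilon$-LDP~\cite{Kasi}. For such channels, \eqref{eq:old} gives $\cL_1\le\varepsilon$. For $\delta>0$, it gives no finite bound that is uniform over channels.

\begin{theorem}[Guesswork under local differential privacy]\label{thm:ldp}
Let $\varepsilon>0$. The supremum of $\cL_\rho(X\to Y)$ over all finite sources with an $\varepsilon$-LDP channel is
\begin{equation}\label{eq:ldp}
-\log\min_{p\in[0,1]}\psi_\rho(p),\qquad
\psi_\rho(p):=\frac{1+(\e^\varepsilon-1)p^{1+\rho}}{1+(\e^\varepsilon-1)p}.
\end{equation}
For $\rho=1$, this equals $\log\frac{1+\e^{\varepsilon/2}}2$. For $0\le\delta<1$, the supremum $L^*$ of $\cL_1(X\to Y)$ over all finite sources with an $(\varepsilon,\delta)$-LDP channel satisfies
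\begin{equation}\label{eq:approx}
\log\frac{1+\e^{\varepsilon/2}}{2(1-\delta)}\le L^*\le\log\frac{\e^{\varepsilon/2}}{1-\delta}.
\end{equation}
\end{theorem}

For example, at $\varepsilon=10$ the earlier bound allows guesswork to fall by a factor of about $22{,}000$. The true worst case is a factor below $75$. The proof, in Appendix~\ref{app:ldp}, shows that subset selection mechanisms~\cite{YeBarg} approach this worst case.

\section{Conclusion}
We have determined maximal guesswork leakage for arbitrary sources and all positive moments. The proof shows that shattering, the tool behind the lower bounds for maximal $g$-leakage, also describes the worst case for an attacker with unlimited attempts. Two related questions are not resolved here. For a fixed prior and a cost with $D<\infty$ that has no order, such as $1+\log n$, we prove only upper bounds. For $\delta>0$, the bounds in \eqref{eq:approx} leave a gap of less than $\log2$.

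\appendices
\section{Proofs for Section~\ref{sec:main}}
We treat finite and general alphabets together. For finite alphabets, let $\mu$ be counting measure on $\cY$ and let $f(x,y)=W(y|x)$. For general alphabets, let $\mu=P_Y$ and let $f$ be as in Section~\ref{sec:general}. In both cases $P_{XY}\ge f\cdot(P_X\times\mu)$ as measures. Put $A_{y,t}=\{x:f(x,y)>t\}$, and let $\nu$ be the product of $\mu$ and Lebesgue measure on $[0,\infty)$. Thus $J_\rho(Q)=\int Q(A_{y,t})^{1+\rho}d\nu$.

\subsection{Shattering and Its Converse}
Given $U-X-Y$, name the values of $U$ with positive probability $1,\dots,n$, so that their probabilities satisfy $p_1\ge\dots\ge p_n$. Put $p_{n+1}=0$ and $\delta_N=p_N-p_{N+1}$. Let $X_1,\dots,X_n$ be independent, with $X_u\sim P_{X|U=u}$, and define
\begin{equation}
M_N(A)=|\{u\le N:X_u\in A\}|,\qquad Q_N=\frac1N\sum_{u\le N}P_{X|U=u}.
\end{equation}
Then $Q_N\ll P_X$ and $\E M_N(A)=NQ_N(A)$. Since $p_u=\sum_{N\ge u}\delta_N$, we also have
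\begin{equation}\label{eq:mix}
\sum_NN\delta_N=1,\qquad\sum_NN\delta_NQ_N=P_X.
\end{equation}
In the next lemma, the $N$th term corresponds to $N$ equally likely labels, of which $M_N(A)$ belong to inputs in $A$.

\begin{lemma}[Converse to shattering]\label{lem:converse}
For every cost function $h$,
\begin{equation}
\Gamma_h(U)=\sum_N\delta_NC_h(N),\qquad
\Gamma_h(U|Y)\ge\sum_N\delta_N\,\E\int C_h(M_N(A_{y,t}))\,d\nu.
\end{equation}
\end{lemma}
\begin{proof}
Without $Y$, it is optimal to guess in order of decreasing probability. Hence $\Gamma_h(U)=\sum_up_uh(u)=\sum_N\delta_NC_h(N)$. For any family $\{G_y\}$, the Markov property gives
\begin{align}
\E[h(G_Y(U))]
&=\sum_u\int P_{U|X}(u|x)h(G_y(u))\,P_{XY}(dx,dy)\\
&\ge\sum_up_u\,\E\int f(X_u,y)h(G_y(u))\,\mu(dy)\label{eq:c1}\\
&=\sum_N\delta_N\,\E\int\sum_{u\le N}\mathbf{1}\{X_u\in A_{y,t}\}\,h(G_y(u))\,d\nu.\label{eq:c2}
\end{align}
Here \eqref{eq:c1} uses $P_{XY}\ge f\cdot(P_X\times\mu)$ and $P_{U|X}(u|x)P_X(dx)=p_uP_{X|U=u}(dx)$. Equality \eqref{eq:c2} uses $f(x,y)=\int_0^\infty\mathbf{1}\{x\in A_{y,t}\}dt$ and $p_u=\sum_{N\ge u}\delta_N$. The inner sum in \eqref{eq:c2} evaluates $h$ at $M_N(A_{y,t})$ distinct positive integers. Since $h$ is non-decreasing, that sum is at least $C_h(M_N(A_{y,t}))$.
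\end{proof}

For $h(n)=n^\rho$, the following is an inequality of Alzer~\cite{Alzer}. We include a proof for all costs of order $\rho$.

\begin{lemma}[Partial sums]\label{lem:sum}
If $h$ has order $\rho$ and $0\le m\le N$ are integers with $N\ge1$, then $C_h(m)\ge(m/N)^{1+\rho}C_h(N)$.
\end{lemma}
\begin{proof}
Let $b_i=i^{1+\rho}-(i-1)^{1+\rho}=(1+\rho)i^\rho\int_0^1(1-s/i)^\rho ds$. Then $b_i/i^\rho$ is non-decreasing, so $h(i)/b_i$ is non-increasing. The ratio $C_h(N)/N^{1+\rho}$ is the average of $h(i)/b_i$ over $i\le N$ with weights $b_i$. It is therefore non-increasing in $N$.
\end{proof}

Now let $Q$ have density $q\le K$ with respect to $P_X$, and put $R(dx,dy)=q(x)P_{XY}(dx,dy)$. Let $B_1,\dots,B_k$ be disjoint measurable sets with $Q(B_j)>0$ and $\sum_jQ(B_j)=1$. Since $R(B_j\times\cdot)\le KP_Y$, there are probability densities $f_j$ with $R(B_j\times E)=Q(B_j)\int_Ef_j\,d\mu$. Define
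\begin{equation}\label{eq:F}
F(y,t)=\sum_{j:f_j(y)>t}Q(B_j).
\end{equation}

\begin{lemma}[Shattering with a spare symbol]\label{lem:shatter}
If $h$ has order $\rho$, then $\e^{-\cL_h(X\to Y)}\le\int F^{1+\rho}d\nu$.
\end{lemma}
\begin{proof}
Fix $n\ge1$ and let $m_j=\lceil nQ(B_j)\rceil$. The alphabet of $U$ consists of a symbol $\bot$ and the labels $(j,i)$ with $1\le j\le k$ and $1\le i\le m_j$. Set
\begin{equation}
P_{U|X}((j,i)|x)=\frac{q(x)\mathbf{1}\{x\in B_j\}}{Km_j},
\end{equation}
and give the remaining probability to $\bot$. With $a=1/(Kn)$, we have
\begin{equation}\label{eq:label}
\Pr(U=(j,i),Y\in E)=\frac{Q(B_j)}{Km_j}\int_Ef_j\,d\mu\le a\int_Ef_j\,d\mu.
\end{equation}

Each label has probability at most $a$, and the labels have total probability $1/K=na$. Given a guessing function, let $a_r$ be the probability of the label guessed at time $r$, or zero if no label is guessed then. We have
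\begin{equation}\label{eq:blind}
\sum_ra_rh(r)-aC_h(n)=\sum_r\bigl(a_r-a\mathbf{1}\{r\le n\}\bigr)\bigl(h(r)-h(n)\bigr)\ge0,
\end{equation}
because every term on the right is non-negative. Hence $\Gamma_h(U)\ge aC_h(n)$.

Given $y$, guess $\bot$ first, and then the labels in order of decreasing $f_j(y)$, breaking ties by index. For each $t$, the labels with $f_j(y)>t$ are guessed immediately after $\bot$. There are at most $\lfloor nF(y,t)\rfloor+k$ of them, and there are none if $F(y,t)=0$. By \eqref{eq:label},
\begin{align}
\Gamma_h(U|Y)&\le h(1)+a\int\sum_{(j,i):f_j(y)>t}h(G_y(j,i))\,d\nu\\
&\le h(1)+a\int_{\{F>0\}}C_h(\lfloor nF\rfloor+k+1)\,d\nu.
\end{align}
Consequently,
\begin{equation}\label{eq:ratio}
\frac{\Gamma_h(U|Y)}{\Gamma_h(U)}\le\frac{Knh(1)}{C_h(n)}+\int_{\{F>0\}}\frac{C_h(\lfloor nF\rfloor+k+1)}{C_h(n)}\,d\nu.
\end{equation}
Since $h$ has order $\rho$, the ratio $C_h(n)/n^{1+\rho}$ has a positive finite limit. So, as $n\to\infty$, the first term in \eqref{eq:ratio} vanishes. The integrand tends to $F^{1+\rho}$ and is bounded uniformly in $n$, because $F\le1$. Finally, $\nu(F>0)=\int\max_jf_j\,d\mu\le k$. Bounded convergence completes the proof.
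\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
For any $U-X-Y$,
\begin{align}
\Gamma_h(U|Y)&\ge\sum_N\delta_NC_h(N)\int\E\Bigl[\Bigl(\frac{M_N(A_{y,t})}N\Bigr)^{1+\rho}\Bigr]d\nu\label{eq:u1}\\
&\ge\sum_N\delta_NC_h(N)J_\rho(Q_N)\label{eq:u2}\\
&\ge\Gamma_h(U)\inf_{Q\ll P_X}J_\rho(Q),\label{eq:u3}
\end{align}
where \eqref{eq:u1} follows from Lemmas~\ref{lem:converse} and~\ref{lem:sum}, \eqref{eq:u2} from Jensen's inequality, and \eqref{eq:u3} from Lemma~\ref{lem:converse}. This bounds $\cL_h$ from above, for both finite and general alphabets.

For the reverse inequality on a finite alphabet, take any $Q\ll P_X$. Its density is bounded. Apply Lemma~\ref{lem:shatter} with the singletons $B_j=\{x_j\}$ in the support of $Q$. Then $f_j=W_{x_j}$ and $F(y,t)=Q(A_{y,t})$, so $\e^{-\cL_h}\le J_\rho(Q)$. The minimum in \eqref{eq:main} exists by compactness.\hfill$\square$

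\subsection{Proofs of Corollaries~\ref{cor:tv}, \ref{cor:binary}, and \ref{cor:prop}}\label{app:cor}
Throughout, we restrict $\cX$ to $\supp(X)$.

\emph{Corollary~\ref{cor:tv}.} We have
\begin{equation}\label{eq:gram}
\int\mathbf{1}\{x\in A_{y,t}\}\mathbf{1}\{x'\in A_{y,t}\}\,d\nu=\int\min\{f(x,y),f(x',y)\}\,\mu(dy),
\end{equation}
which equals $Z(x,x')$. Thus $Z$ is a Gram matrix and $J_1(Q)=Q^\top ZQ$. If $Zw$ is the all-ones vector, the Cauchy--Schwarz inequality gives
\begin{equation}
1=(Q^\top Zw)^2\le(Q^\top ZQ)(w^\top Zw)=J_1(Q)\sum_xw(x).
\end{equation}
Equality holds when $Q$ is proportional to $w$.

\emph{Corollary~\ref{cor:binary}.} Suppose that there are two inputs, and let $Q=(s,1-s)$. The set of $(y,t)$ for which $A_{y,t}$ contains both inputs has measure $1-\eta$. For each input, the set for which $A_{y,t}$ contains only that input has measure $\eta$. Hence $J_\rho(Q)=1-\eta+\eta(s^{1+\rho}+(1-s)^{1+\rho})$, which is least at $s=\frac12$.

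Suppose instead that $\cY=\{0,1\}$, and put $S(t)=Q(A_{1,t})$. Then $Q(A_{0,1-t})=1-S(t)$ for almost every $t\in[0,1]$, so
\begin{equation}
J_\rho(Q)=\int_0^1\bigl(S(t)^{1+\rho}+(1-S(t))^{1+\rho}\bigr)dt.
\end{equation}
The integrand is at least $2^{-\rho}$. It equals $1$ outside the interval $[\min_xW(1|x),\max_xW(1|x)]$, which has length $\eta$. The resulting bound is attained by putting mass $\frac12$ on each of the two extreme inputs.

\emph{Corollary~\ref{cor:prop}.} Let $\alpha=1/(1+\rho)<1$. The map $v\mapsto(\sum_xQ(x)v(x)^\alpha)^{1/\alpha}$ is concave and positively homogeneous on non-negative vectors, and hence superadditive. Apply it to $W(y|\cdot)=\int_0^\infty\mathbf{1}_{A_{y,t}}dt$ and sum over $y$. This gives $\e^{-E_0(\rho,Q)}\ge J_\rho(Q)$, and the lower bound follows. Next, $\nu(A_{y,t}\ne\emptyset)=\e^{\cL^{\max}}$, so H\"older's inequality gives
\begin{equation}
1=\int Q(A_{y,t})\,d\nu\le J_\rho(Q)^{\frac1{1+\rho}}\,\e^{\frac{\rho}{1+\rho}\cL^{\max}}.
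\end{equation}
This proves the upper bound.

For composition, let $U-X-(Y_1,Y_2)$ and $h(n)=n^\rho$. Conditioned on $Y_1=y_1$, the chain $U-X-Y_2$ has channel $W_2(\cdot|\cdot,y_1)$, and its prior is supported within $\supp(X)$. By Theorem~\ref{thm:main}, its leakage is at most $\ell$. Averaging over $y_1$ gives $\Gamma_h(U|Y_1)\le\e^\ell\Gamma_h(U|Y_1,Y_2)$. Combine this with $\Gamma_h(U)\le\e^{\cL_\rho(X\to Y_1)}\Gamma_h(U|Y_1)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}
In view of \eqref{eq:u3}, to prove \eqref{eq:general} it remains to show that $\e^{-\cL_h}\le J_\rho(Q)$ for all $Q\ll P_X$. We use the following form of the martingale convergence theorem~\cite[Section~4.3.3]{Durrett}. Let $R$ and $R'$ be probability measures on the $\sigma$-field generated by an increasing sequence of $\sigma$-fields, and suppose that $R\ll R'$ on each member of the sequence. Then the corresponding densities converge $R'$-almost everywhere to the density of the absolutely continuous part of $R$ with respect to $R'$.

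First suppose that $q=dQ/dP_X\le K$. Take $R=q\cdot P_{XY}$ and $R'=Q\times P_Y$. Multiplying the Lebesgue decomposition of $P_{XY}$ by $q$ shows that the absolutely continuous part of $R$ with respect to $R'$ has density $f$.

Choose successively finer finite partitions $\Pi_r$ that generate the $\sigma$-field of $\cX$. Let $B_j$ be the cells of $\Pi_r$ with positive $Q$-measure, and let $F_r$ be the function \eqref{eq:F}. Put $f^{(r)}(x,y)=f_j(y)$ for $x\in B_j$, and $f^{(r)}=0$ on the other cells. Then $f^{(r)}$ is the density of $R$ with respect to $R'$ on the product of $\sigma(\Pi_r)$ and the $\sigma$-field of $\cY$. Also, $F_r(y,t)=Q(\{x:f^{(r)}(x,y)>t\})$.

By martingale convergence and Fubini's theorem, for $P_Y$-almost every $y$ we have $f^{(r)}(\cdot,y)\to f(\cdot,y)$ $Q$-almost everywhere. For each such $y$, $F_r(y,t)\to Q(A_{y,t})$ for all but countably many $t$. The $\cY$-marginal of $R$ is at most $KP_Y$, so $\int f^{(r)}(x,y)Q(dx)\le K$ for almost every $y$. Markov's inequality gives $F_r(y,t)\le\min\{1,K/t\}$. The $(1+\rho)$th power of this bound is $\nu$-integrable. Lemma~\ref{lem:shatter} and dominated convergence now yield
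\begin{equation}
\e^{-\cL_h}\le\lim_r\int F_r^{1+\rho}d\nu=J_\rho(Q).
\end{equation}

For unbounded $q$, let $Q^{(K)}$ be $Q$ conditioned on $\{q\le K\}$, for large $K$. It has bounded density, and $J_\rho(Q^{(K)})\le J_\rho(Q)/Q(q\le K)^{1+\rho}$. Letting $K\to\infty$ proves \eqref{eq:general}.

For the last assertion, \eqref{eq:gram} shows that it suffices to prove
\begin{equation}\label{eq:overlap}
1-\TV(W_x,W_{x'})=\int\min\{f(x,y),f(x',y)\}\,P_Y(dy)
\end{equation}
for $(P_X\times P_X)$-almost every $(x,x')$. Let $\mathcal N$ be a $(P_X\times P_Y)$-null set that carries the singular part of $P_{XY}$, and let $\mathcal N_x$ be its section at $x$. For almost every $x$, we have $P_Y(\mathcal N_x)=0$, and $W_x$ is the sum of $f(x,\cdot)P_Y$ and a measure carried by $\mathcal N_x$. For such $x$, $\int W_{x'}(\mathcal N_x)P_X(dx')=P_Y(\mathcal N_x)=0$. Hence the singular parts of $W_x$ and $W_{x'}$ are mutually singular for almost every pair. They contribute nothing to the overlap, which proves \eqref{eq:overlap}.\hfill$\square$

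\section{Proofs for Section~\ref{sec:cost}}\label{app:cost}
\subsection{Proof of Theorem~\ref{thm:cost}}
Let $\beta$ be the infimum in \eqref{eq:cost}. Every realization of $M_N$ is a function $m$ with $|m|=N$. Lemma~\ref{lem:converse} therefore gives $\Gamma_h(U|Y)\ge\beta\,\Gamma_h(U)$ for every prior and every $U$.

Conversely, fix $m$ and take $P_X=m/|m|$. Given $X=x$, let $U$ be uniform on $m(x)$ labels that belong only to $x$. Then $U$ is uniform, and $\Gamma_h(U)=C_h(|m|)/|m|$. Given $y$, guess the blocks in order of decreasing $W(y|x)$. For every $t$, the labels of $A_{y,t}$ occupy the first $m(A_{y,t})$ positions. The expected cost is thus $|m|^{-1}\int C_h(m(A_{y,t}))\,d\nu$. Taking the infimum over $m$ completes the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:dichotomy}}
Restrict $\cX$ to $\supp(X)$. We have $\nu(A_{y,t}=\cX)=d$, and $\nu(x\in A_{y,t})=1$ for each $x$. Choosing $x$ to maximize $m(x)$ gives
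\begin{equation}\label{eq:d}
\int C_h(m(A_{y,t}))\,d\nu\ge d\,C_h(|m|)+(1-d)\,C_h\bigl(\max_xm(x)\bigr).
\end{equation}
By Theorem~\ref{thm:cost}, $\cL_h\le-\log d$ for every $h$.

If $D<\infty$, then $C_h(2s)\le2\sum_{i\le s}h(2i)\le2DC_h(s)$. Since $|m|\le k\max_xm(x)$, we obtain $C_h(|m|)\le(2D)^{\lceil\log_2k\rceil}C_h(\max_xm(x))$. Together with \eqref{eq:d}, this proves the second assertion, because $d=1$ only when $X$ and $Y$ are independent.

Now let $D=\infty$. The case $k=1$ is trivial, so assume $k\ge2$. Put $c=\frac12\min_xP_X(x)$ and $T(s)=\sum_{i=2}^{s+1}h(i)$. Given $X=x$, let $U$ equal each of $n$ labels belonging to $x$ with probability $c/(nP_X(x))$, and let $U=\bot$ otherwise. Each of the $kn$ labels has probability $c/n$, and $\bot$ has probability at least $\frac12$. An optimal blind guesser tries $\bot$ first, so $\Gamma_h(U)\ge(c/n)T(kn)$. Given $y$, try $\bot$ and then the blocks in order of decreasing $W(y|x)$. Since $\nu(A_{y,t}\ne\emptyset)\le k$,
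\begin{equation}
\Gamma_h(U|Y)\le h(1)+\frac cn\int T(n|A_{y,t}|)\,d\nu
\le h(1)+\frac cn\bigl(dT(kn)+kT((k-1)n)\bigr).
\end{equation}
Using $nh(1)\le T((k-1)n)$, we get
\begin{equation}
\frac{\Gamma_h(U|Y)}{\Gamma_h(U)}\le d+\Bigl(k+\frac1c\Bigr)\frac{T((k-1)n)}{T(kn)}.
\end{equation}

It remains to show that the last fraction has infimum zero over $n$. Otherwise there is a $K$ with $T(kn)\le KT((k-1)n)$ for all $n$. For an integer $s\ge k^3$, put $s'=k\lfloor s/(k-1)\rfloor$. Then $T(s')\le KT(s)$ and
\begin{equation}
s'\ge\frac{ks}{k-1}-k\ge\Bigl(1+\frac1k\Bigr)s.
\end{equation}
Since $(1+1/k)^{2k}\ge4$, repeating this step $2k$ times gives $T(4s)\le K^{2k}T(s)$. But $T(4s)\ge2s\,h(2s+2)$ and $T(s)\le s\,h(s+1)$. Hence $h(2s+2)/h(s+1)$ is bounded, which contradicts $D=\infty$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:log}}
Let $\phi(s)=s\log s$. For $h=\log$ we have $C_h(n)=\log n!$. By Lemma~\ref{lem:sum}, $\frac1n\sum_{i\le n}(i/n)^\rho$ is non-increasing in $n$. Subtract $1$, divide by $\rho$, and let $\rho\downarrow0$. It follows that $\frac1n\log n!-\log n$ is non-increasing. Therefore
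\begin{equation}\label{eq:fact}
\log m!\ge\frac mN\log N!+N\phi(m/N),\qquad0\le m\le N.
\end{equation}
For any $U-X-Y$,
\begin{align}
\Gamma_{\log}(U|Y)&\ge\sum_N\delta_N\log N!+\sum_NN\delta_N\int\phi(Q_N(A_{y,t}))\,d\nu\label{eq:l1}\\
&\ge\Gamma_{\log}(U)+\int\phi(P_X(A_{y,t}))\,d\nu.\label{eq:l2}
\end{align}
Here \eqref{eq:l1} uses Lemma~\ref{lem:converse}, \eqref{eq:fact}, Jensen's inequality, and $\int Q_N(A_{y,t})d\nu=1$. Inequality \eqref{eq:l2} uses \eqref{eq:mix} and the convexity of $\phi$. This proves the upper bound.

For the lower bound, let $m(x)=\lceil nP_X(x)\rceil$. Given $X=x$, let $U$ be uniform on $m(x)$ labels that belong only to $x$. Each label has probability at most $1/n$. The argument of \eqref{eq:blind} gives $\Gamma_{\log}(U)\ge\frac1n\log n!=\log n-1+o(1)$. Guessing the blocks in order of decreasing $W(y|x)$ gives
\begin{equation}
\Gamma_{\log}(U|Y)\le\frac1n\int\log\bigl(m(A_{y,t})!\bigr)\,d\nu.
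\end{equation}
For each of the finitely many $A\subseteq\cX$, we have $m(A)=nP_X(A)+O(1)$. By Stirling's formula,
\begin{equation}
\frac1n\log\bigl(m(A)!\bigr)=P_X(A)(\log n-1)+\phi(P_X(A))+o(1).
\end{equation}
Integration over the set where $A_{y,t}\ne\emptyset$, which has finite measure, gives
\begin{equation}
\Gamma_{\log}(U|Y)\le\log n-1+\int\phi(P_X(A_{y,t}))\,d\nu+o(1).
\end{equation}
Subtract and let $n\to\infty$.\hfill$\square$

\section{Proofs for Section~\ref{sec:ldp}}\label{app:ldp}
\subsection{Proof of Theorem~\ref{thm:ldp} for Pure Privacy}
Put $a=\e^\varepsilon-1$ and $F_y(t)=Q(A_{y,t})$. Fix an output $y$ whose column of $W$ is non-zero, and let $b=\min_xW(y|x)$. By $\varepsilon$-LDP, $b>0$, $F_y(t)=1$ for $t<b$, and $F_y(t)=0$ for $t\ge\e^\varepsilon b$. Let $p$ be the average of $F_y$ over $[b,\e^\varepsilon b]$. Jensen's inequality gives
\begin{equation}\label{eq:column}
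\int_0^\infty F_y^{1+\rho}dt\ge b(1+ap^{1+\rho})=\psi_\rho(p)\int_0^\infty F_y\,dt.
\end{equation}
Summing over $y$ shows that $J_\rho(Q)\ge\min_p\psi_\rho(p)$. Theorem~\ref{thm:main} now gives the upper bound.

For sharpness, let $X$ be uniform on $\{1,\dots,k\}$, and let $\cY$ consist of the subsets of size $j$, where $1\le j<k$. Set $W(y|x)=\e^\varepsilon b$ for $x\in y$ and $W(y|x)=b$ otherwise, where $b$ normalizes the rows. This channel is $\varepsilon$-LDP. For uniform $Q$, \eqref{eq:column} is an equality with $p=j/k$ for every $y$. Hence $J_\rho(Q)=\psi_\rho(j/k)$, and these values approach $\min_p\psi_\rho(p)$.

For $\rho=1$, the derivative of $\psi_1$ has the sign of $ap^2+2p-1$. The minimizer is thus $p^*=1/(1+\e^{\varepsilon/2})$, and $\psi_1(p^*)=2p^*$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ldp} for Approximate Privacy}
Apply the privacy condition to $E=\{y:W(y|x)>\e^\varepsilon W(y|x')\}$. This gives
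\begin{equation}
\sum_y\min\{W(y|x),\e^\varepsilon W(y|x')\}\ge1-\delta.
\end{equation}
Average over independent $x,x'\sim Q$ and use the Cauchy--Schwarz inequality to obtain
\begin{equation}
1-\delta\le\sum_y\int_0^\infty F_y(t)F_y(\e^{-\varepsilon}t)\,dt
\le\sqrt{J_1(Q)\cdot\e^\varepsilon J_1(Q)}=\e^{\varepsilon/2}J_1(Q).
\end{equation}
This proves the upper bound in \eqref{eq:approx}.

For the lower bound, use the subset channel above with probability $1-\delta$. With probability $\delta$, output $x$ itself, in a disjoint alphabet. The resulting channel is $(\varepsilon,\delta)$-LDP. For uniform $Q$, it has $J_1(Q)=(1-\delta)\psi_1(j/k)+\delta/k$. Let $k\to\infty$ with $j/k\to p^*$.\hfill$\square$

\end{document}
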